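\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\one{{\mathbf 1}}
\def\GL{{\rm GL}}
\def\Vol{{\rm Vol}}
\def\mult{{\rm mult}}
\def\bangle#1{{\langle #1 \rangle}}

\title[Volume and multiplicity bounds for Fano simplices]{A short proof of the volume and multiplicity bounds for Fano simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of B\"auerle's bounds on the volume, multiplicity and Mahler volume of Fano simplices of given dimension and Gorenstein index, including the cases of equality. The main observation is that, outside a few small cases, a unit fraction partition remains majorized by a Sylvester partition when its two or three smallest terms are merged into one. The extremal simplices are read off from a single congruence.
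\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano simplex} is a simplex $\Delta \subseteq \QQ^d$ whose interior contains the origin and whose vertices are primitive vectors of $\ZZ^d$. In toric geometry these simplices describe the fake weighted projective spaces. The \emph{Gorenstein index} of $\Delta$ is the least integer $g \ge 1$ for which $g\Delta^*$ has integral vertices, where $\Delta^*$ is the dual simplex. Throughout, $d \ge 2$, and two simplices are isomorphic if a linear isomorphism of lattices carries one to the other.

We begin with the \emph{normalized volume} $\Vol(\Delta)$, which is $d!$ times the euclidean volume. Its maximum was determined by Nill \cite[Thm.~A]{Ni07} for $g=1$ and by B\"auerle \cite[Thm.~1.1]{Bae23} for all $g$. The main purpose of this article is to give a simpler proof of this result. Suppressing $g$ from the notation, define the \emph{$g$-Sylvester numbers} by
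\[
 t_1 := g, \qquad s_k := t_k+1, \qquad t_{k+1} := t_ks_k.
\]
For integers $k \ge 1$ and $j$ consider the column vector
\[
 p_k(j) \ := \ \frac{t_k}{g}\left(1+\frac{jg}{s_1},\ \dots,\ 1+\frac{jg}{s_{k-1}},\ 1\right) \ \in \ \ZZ^k.
\]
The standard basis vectors are $e_1,e_2,\dots$, and $\Delta(P)$ is the convex hull of the columns of a matrix $P$.

\begin{theorem}[{\cite[Thm.~1.1]{Bae23}}]\label{thm:vol}
Let $\Delta$ be a Fano simplex of dimension $d$ and Gorenstein index $g$.
\begin{enumerate}
\item If $(d,g)=(2,1)$, then $\Vol(\Delta) \le 9$, with equality exactly when $\Delta \cong \Delta(P)$ for
\[
 P \ = \ \begin{bmatrix} 1&1&-2\\ 0&3&-3 \end{bmatrix}.
\]
\item If $(d,g) \ne (2,1)$, then $\Vol(\Delta) \le 2t_d^2/g^2$. The simplices attaining this bound are, up to isomorphism, the $\Delta(P)$ with
\[
 P \ = \ \begin{bmatrix} e_1 & \cdots & e_{d-1} & p_d(-1) & -p_d(1) \end{bmatrix}
\]
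and, for $(d,g)=(3,1)$, in addition
\[
 P \ = \ \begin{bmatrix} 1&1&1&-5\\ 0&2&2&-4\\ 0&0&6&-6 \end{bmatrix}.
\]
\end{enumerate}
\end{theorem}

Here we have corrected a misprint in \cite{Bae23}, where the entry in row $d-1$ of the column $-p_d(1)$ has $s_1$ in place of $s_{d-1}$.

Our argument also gives the other two bounds of \cite{Bae23}. The \emph{multiplicity} $\mult(\Delta)$ is the index in $\ZZ^d$ of the subgroup generated by the vertices of $\Delta$.

\begin{theorem}[{\cite[Thm.~1.2]{Bae23}}]\label{thm:mult}
Let $\Delta$ be a Fano simplex of dimension $d$ and Gorenstein index $g$.
\begin{enumerate}
\item If $d=3$ and $g \le 2$, then $\mult(\Delta) \le 16g^2$, with equality exactly when $\Delta \cong \Delta(P)$ for
\[
 P \ = \ \begin{bmatrix} 1&4g-3&4g-3&5-8g\\ 0&4g&0&-4g\\ 0&0&4g&-4g \end{bmatrix}.
\]
\item If $(d,g)=(4,1)$, then $\mult(\Delta) \le 128$, with equality exactly when $\Delta \cong \Delta(P)$ for
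\[
 P \ = \ \begin{bmatrix} 1&1&1&1&-7\\ 0&2&2&2&-6\\ 0&0&8&0&-8\\ 0&0&0&8&-8 \end{bmatrix}.
\]
\item For the remaining pairs $(d,g)$ we have $\mult(\Delta) \le 3t_{d-1}^2/g$. Equality implies $\Delta \cong \Delta(P)$, where either $(d,g)=(3,3)$ and
\[
 P \ = \ \begin{bmatrix} 1&1&5&-7\\ 0&12&0&-12\\ 0&0&12&-12 \end{bmatrix},
\]
or, for some $a \in \ZZ_{\ge 1}^{d-1}$,
\[
 P \ = \ \begin{bmatrix} e_1 & \cdots & e_{d-2} & p_{d-1}(-1) & a & -p_{d-1}(2)-a \\ 0 & \cdots & 0 & 0 & 3t_{d-1} & -3t_{d-1} \end{bmatrix}.
\]
For odd $g$, the choice $a=p_{d-1}(-1)$ gives a Fano simplex of Gorenstein index $g$ attaining the bound.
\end{enumerate}
\end{theorem}

The last bound concerns \emph{IP simplices}, that is, simplices with rational vertices and the origin as an interior point. Their Gorenstein index is recalled in Section~\ref{sec:simplices}.

\begin{theorem}[{\cite[Thm.~1.3]{Bae23}}]\label{thm:mahler}
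An IP simplex $\Delta$ of dimension $d$ and Gorenstein index $g$ satisfies
\[
 \Vol(\Delta)\Vol(\Delta^*) \ \le \ \frac{t_{d+1}^2}{g^{d+2}}.
\]
The two sides agree exactly when $\Delta = H \cdot \Delta(P)$ for some $H \in \GL(d,\QQ)$, where $P$ has the columns $e_1,\dots,e_d$ and $-t_{d+1}(1/s_1,\dots,1/s_d)$.
\end{theorem}

We compare our proof with the earlier ones. As in \cite{Ni07,Bae23}, the arithmetic core of Theorem~\ref{thm:vol} is to maximize $\alpha_1\cdots\alpha_d$ over the integers $1 \le \alpha_1 \le \dots \le \alpha_{d+1}$ whose reciprocals add up to $1/g$. The solutions in \cite{Ni07,AvKrNi15,Bae22,Bae23} follow Izhboldin and Kurliandchik \cite{IzKu95}. They pass to an optimization problem on a compact set, narrow down its solutions by a series of perturbations, and compare the surviving candidates by a further induction.

For the product of \emph{all} denominators there is a shorter route by majorization, due to Ambro and Barc\u{a}u \cite[Prop.~1.6]{AmBa14} and based on Soundararajan's note \cite{So05}. Liu \cite[Sect.~2.4]{Liu26} uses majorization for partial products when the omitted terms have small sum, and relies on \cite{AvKrNi15} for the unrestricted bounds.

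The new step here is to replace the two smallest fractions by their sum. The resulting tuple need not be ordered or consist of unit fractions, but a one-line estimate shows that it is majorized by the Sylvester partition of the same length. The majorization argument then applies to it, and no optimization problem or comparison of candidates is needed. The exceptions in Theorem~\ref{thm:vol} come from the cases where this estimate fails or is an equality. On the geometric side, one congruence modulo $g$ replaces the weight systems, dual multiplicities and Hermite normal form computations of \cite{Bae23}. The results above are not used as input, and we do not treat the computer classifications of \cite{Bae23}.

\begin{remark}\label{rem:even}
Our proof also shows that the bound in Theorem~\ref{thm:mult}~(iii) is never attained for even $g$, as was suspected in \cite{Bae23}. We do not prove the smaller bound conjectured there for this case.
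\end{remark}

Section~\ref{sec:simplices} reduces the bounds to questions on unit fractions and describes the extremal lattices. Section~\ref{sec:ufp} contains the merging argument, with Theorem~\ref{thm:ufp} as its outcome. In Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:vol}--\ref{thm:mahler}.

\section{Simplices, unit fractions and congruences}\label{sec:simplices}

In this section we use the facet normals of a simplex as coordinates. The main result is Proposition~\ref{prop:bound}. The passage from simplices to unit fractions is well known, and for $g=1$ the simplex $S(A)$ below appears in \cite{Ni07}.

A \emph{unit fraction partition of $g$} is a tuple $A=(\alpha_1,\dots,\alpha_n)$ of positive integers with $\sum_i 1/\alpha_i = 1/g$. We always assume $\alpha_1 \le \dots \le \alpha_n$.

Let $\Delta \subseteq \QQ^d$ be an IP simplex with vertices $v_1,\dots,v_{d+1}$. Its dual $\Delta^*$ has the vertices $u_1,\dots,u_{d+1}$ determined by $\bangle{u_i,v_j}=-1$ for $j \ne i$. The Gorenstein index is $g=g'g''$, where $g',g''$ are the least positive integers such that $g'\Delta$ and $g''\Delta^*$ have integral vertices. Hence
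\[
 \alpha_i \ := \ g\bangle{u_i,v_i}+g
\]
is a positive integer. The affine function $v \mapsto (g\bangle{u_i,v}+g)/\alpha_i$ equals $1$ at $v_i$ and vanishes at the other vertices, so it is the $i$-th barycentric coordinate. Thus the origin has the barycentric coordinates $g/\alpha_i$, that is,
\begin{equation}\label{eq:bary}
 \sum_{i=1}^{d+1} \frac{1}{\alpha_i} \ = \ \frac1g, \qquad \sum_{i=1}^{d+1} \frac{v_i}{\alpha_i} \ = \ 0.
\end{equation}
After renumbering, $A(\Delta):=(\alpha_1,\dots,\alpha_{d+1})$ is a unit fraction partition of $g$. Replacing $v_{d+1}$ by the origin multiplies the volume by the last barycentric coordinate, so
\begin{equation}\label{eq:cone}
 |\det(v_1,\dots,v_d)| \ = \ \frac{g}{\alpha_{d+1}}\,\Vol(\Delta).
\end{equation}

\begin{definition}
Let $A$ be a unit fraction partition of $g$ of length $d+1$ and put $\one := (1,\dots,1) \in \ZZ^d$. We denote by $S(A)$ the simplex with the vertices
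\[
 w_i \ := \ \alpha_ie_i-g\one \quad (i=1,\dots,d), \qquad w_{d+1} \ := \ -g\one.
\]
We call $c \in \ZZ^d$ \emph{admissible} if $c_1+\dots+c_d \equiv 1$ and all $\alpha_ic_i \equiv 0$ modulo $g$. Then
\[
 \Lambda_c \ := \ \{y \in \ZZ^d;\ \bangle{c,y} \equiv 0 \bmod g\}
\]
has index $g$ in $\ZZ^d$ and contains all $w_i$. We write $S(A,c)$ for $S(A)$, regarded as a lattice simplex with respect to $\Lambda_c$.
\end{definition}

Note that $\sum_i w_i/\alpha_i=0$, and that $S(A)$ has normalized volume $\alpha_1\cdots\alpha_d$ with respect to $\ZZ^d$. For $A=A(\Delta)$, the linear map
\[
 L(v) \ := \ (g\bangle{u_1,v},\dots,g\bangle{u_d,v})
\]
sends $v_i$ to $w_i$ for all $i$, and hence $\Delta$ onto $S(A)$.

\begin{proposition}\label{prop:bound}
A Fano simplex $\Delta$ of Gorenstein index $g$ with $A(\Delta)=A$ satisfies
\[
 \Vol(\Delta) \ \le \ \frac{\alpha_1\cdots\alpha_d}{g}, \qquad \mult(\Delta) \ \le \ \alpha_1\cdots\alpha_{d-1}.
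\]
If one of these is an equality, then $\Delta \cong S(A,c)$ for an admissible $c$.
\end{proposition}

\begin{proof}
The lattice $\Lambda:=L(\ZZ^d)$ lies in $\ZZ^d$, and $\Vol(\Delta)=\alpha_1\cdots\alpha_d/[\ZZ^d:\Lambda]$. As $w_{d+1}=-g\one$ is primitive in $\Lambda$, the class of $\one$ in $\ZZ^d/\Lambda$ has order exactly $g$. Hence $[\ZZ^d:\Lambda] \ge g$, which is the first bound. The second follows by \eqref{eq:cone}:
\[
 \mult(\Delta) \ \le \ |\det(v_1,\dots,v_d)| \ \le \ \frac{\alpha_1\cdots\alpha_d}{\alpha_{d+1}} \ \le \ \alpha_1\cdots\alpha_{d-1}.
\]
Equality in either bound forces $[\ZZ^d:\Lambda]=g$. Then there is an isomorphism $\ZZ^d/\Lambda \to \ZZ/g\ZZ$ sending $\one$ to $1$. Let $c_i$ represent the image of $e_i$. Since $\alpha_ie_i=w_i-w_{d+1}$ lies in $\Lambda$, the vector $c$ is admissible, and $\Lambda=\Lambda_c$.
\end{proof}

\begin{proposition}\label{prop:converse}
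Let $c$ be admissible for $A$ and assume that all $\alpha_i$ divide $\alpha_{d+1}$. Then $S(A,c)$ has Gorenstein index $g$, normalized volume $\alpha_1\cdots\alpha_d/g$ and multiplicity $\alpha_1\cdots\alpha_d/\alpha_{d+1}$. It is a Fano simplex if and only if
\begin{equation}\label{eq:prim}
 \gcd\left(g,\ \alpha_i,\ \frac{\alpha_ic_i}{g}-1\right) \ = \ 1 \qquad \text{for } i=1,\dots,d.
\end{equation}
\end{proposition}

\begin{proof}
The dual simplex has as vertices the linear forms $y_1/g,\dots,y_d/g$ and $-\sum_{i \le d}\alpha_{d+1}y_i/(g\alpha_i)$, whose $g$-th multiples are integral on $\Lambda_c$. No smaller multiple will do, since $y_1/g-y_2/g$ takes the value $1/g$ on $e_1-c_1\one \in \Lambda_c$. The volume is clear. As $w_{d+1}$ is an integral combination of $w_1,\dots,w_d$, the multiplicity is given by \eqref{eq:cone}.

The vertex $w_{d+1}$ is primitive because $\bangle{c,\one} \equiv 1 \bmod g$. For $i \le d$ and a prime $q$, the vector $w_i/q$ lies in $\ZZ^d$ if and only if $q$ divides $g$ and $\alpha_i$. In that case
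\[
 \bangle{c,w_i/q} \ = \ \frac gq\left(\frac{\alpha_ic_i}{g}-\bangle{c,\one}\right)
\]
is a multiple of $g$ if and only if $q$ divides $\alpha_ic_i/g-1$.
\end{proof}

\section{Product bounds for unit fraction partitions}\label{sec:ufp}

The following theorem bounds the product of the first $k$ denominators of a unit fraction partition. We will use it with $m=2$ for the volume, $m=3$ for the multiplicity and $m=1$ for the Mahler volume.

\begin{theorem}\label{thm:ufp}
Let $k,m \ge 1$ be integers such that
\begin{equation}\label{eq:hyp}
 r\,t_{k-r} \ \ge \ m \qquad \text{for } r=1,\dots,k-1.
\end{equation}
Then every unit fraction partition $A$ of $g$ of length $n=k+m-1$ satisfies
\[
 \alpha_1\cdots\alpha_k \ \le \ \frac{m\,t_k^2}{g}.
\]
Equality holds exactly for $A=(s_1,\dots,s_{k-1},mt_k,\dots,mt_k)$ and, if $k \ge 2$ and $t_{k-1}=m$, for $A=(s_1,\dots,s_{k-2},t_k,\dots,t_k)$.
\end{theorem}

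\begin{remark}\label{rem:syl}
The recursion $t_{j+1}=t_j(t_j+1)$ gives $1/s_j=1/t_j-1/t_{j+1}$. For $j \le k$ we therefore have
\[
 \frac{1}{s_j}+\dots+\frac{1}{s_{k-1}}+\frac{1}{t_k} \ = \ \frac{1}{t_j}, \qquad t_k \ = \ g\,s_1\cdots s_{k-1}.
\]
In particular, $s_k$ and $t_k/g$ are congruent to $1$ modulo $g$.
\end{remark}

The proof uses two known lemmas, see \cite[Lemma~1.2, Prop.~1.4]{AmBa14}. The first is a form of Karamata's inequality, and the second goes back to Curtiss \cite{Cu22} for $g=1$. The arguments we give, by Abel summation and the inequality of the means, are familiar from the olympiad literature, and we claim no novelty for them.

\begin{lemma}\label{lem:major}
Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be positive numbers. Assume that, for each $r=1,\dots,k$, any $r$ of the $x_i$ add up to at least $y_{k-r+1}+\dots+y_k$. Then $x_1\cdots x_k \ge y_1\cdots y_k$, with equality only if $x$ is a rearrangement of $y$.
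\end{lemma}

\begin{proof}
We may assume $x_1 \ge \dots \ge x_k$. With $a_0:=0$ and $a_i:=1/x_i$ we get
\[
 \sum_{i=1}^k a_iy_i \ = \ \sum_{j=1}^k (a_j-a_{j-1})\sum_{i=j}^k y_i \ \le \ \sum_{j=1}^k (a_j-a_{j-1})\sum_{i=j}^k x_i \ = \ \sum_{i=1}^k a_ix_i \ = \ k.
\]
By the inequality of arithmetic and geometric means, $\prod_i a_iy_i \le 1$, with equality only if all $a_iy_i=1$.
\end{proof}

For a unit fraction partition $A$ of $g$ of length $n$, put $x_i:=1/\alpha_i$ and $R_j:=x_j+\dots+x_n$.

\begin{lemma}\label{lem:tail}
We have $R_j \ge 1/t_j$ for $j=1,\dots,n$.
\end{lemma}

\begin{proof}
We have $R_1=1/t_1$. Suppose that $j$ is the first index with $R_j<1/t_j$. Then for all $i<j$,
\[
 x_i+\dots+x_{j-1} \ = \ R_i-R_j \ > \ \frac{1}{t_i}-\frac{1}{t_j} \ = \ \frac{1}{s_i}+\dots+\frac{1}{s_{j-1}}.
\]
As the $x_i$ decrease, Lemma~\ref{lem:major} yields $\alpha_1\cdots\alpha_{j-1} \le s_1\cdots s_{j-1}$. But $R_j=1/g-x_1-\dots-x_{j-1}$ is a positive fraction with denominator $g\alpha_1\cdots\alpha_{j-1} \le t_j$. Thus $R_j \ge 1/t_j$, a contradiction.
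\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ufp}]
We merge the last $m$ fractions and apply Lemma~\ref{lem:major} to
\[
 x' \ := \ (x_1,\dots,x_{k-1},R_k), \qquad y \ := \ \left(\frac{1}{s_1},\dots,\frac{1}{s_{k-1}},\frac{1}{t_k}\right).
\]
We must check that any $r$ entries of $x'$ add up to at least $1/t_{k-r+1}$. If $R_k$ is among them, their sum is at least $R_{k-r+1}$, and Lemma~\ref{lem:tail} applies. If not, put $j:=k-r \ge 1$. Their sum is then at least $x_j+\dots+x_{k-1}$, and these are the $r$ largest of the $r+m$ summands of $R_j$. By Lemma~\ref{lem:tail} and \eqref{eq:hyp},
\begin{equation}\label{eq:key}
 x_j+\dots+x_{k-1} \ \ge \ \frac{r}{r+m}\,R_j \ \ge \ \frac{r}{r+m}\cdot\frac{1}{t_j} \ \ge \ \frac{1}{t_j+1}\cdot\frac{1}{t_j} \ = \ \frac{1}{t_{j+1}},
\end{equation}
as required. Since $mx_k \ge R_k$, we obtain the bound:
\[
 m\,x_1\cdots x_k \ \ge \ x_1\cdots x_{k-1}R_k \ \ge \ \frac{1}{s_1\cdots s_{k-1}t_k} \ = \ \frac{g}{t_k^2}.
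\]

If equality holds, then $x_k=\dots=x_n$ and $x'$ is a rearrangement of the decreasing tuple $y$. If $R_k=1/t_k$, then $A$ is the first partition in the statement. Otherwise $k \ge 2$ and the smallest entry $1/t_k$ of $x'$ is $x_{k-1}$. Then \eqref{eq:key} consists of equalities for $r=1$, so $t_{k-1}=m$ and $x_{k-1}=\dots=x_n=1/t_k$. Hence $R_k=1/s_{k-1}$, and $A$ is the second partition. By Remark~\ref{rem:syl}, both attain the bound.
\end{proof}

The last lemma treats the cases in which \eqref{eq:hyp} fails for $m=3$. It is needed only for Theorem~\ref{thm:mult}.

\begin{lemma}\label{lem:small}
Let $A$ be a unit fraction partition of $g$ of length $n$.
\begin{enumerate}
\item If $n=4$ and $g \le 2$, then $\alpha_1\alpha_2 \le 16g^2$, with equality only for $(4g,4g,4g,4g)$.
\item If $n=5$ and $g=1$, then $\alpha_1\alpha_2\alpha_3 \le 128$, with equality only for $(2,8,8,8,8)$.
\end{enumerate}
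\end{lemma}

\begin{proof}
We use $\alpha_j \le (n-j+1)/R_j$. In (i) it gives $\alpha_1\alpha_2 \le 3g\alpha_1^2/(\alpha_1-g)$. The right hand side is convex in $\alpha_1 \in [g+1,4g]$, and its values at the endpoints are $3g(g+1)^2<16g^2$. This proves (i).

In (ii), if $\alpha_1=2$, apply (i) with $g=2$ to the other four entries. Otherwise $(\alpha_1,\alpha_2,\alpha_3)$ is entrywise at most one of $(3,3,9)$, $(3,6,7)$, $(4,5,6)$, $(5,5,5)$, and these have products below $128$.
\end{proof}

\section{Proofs of Theorems \ref{thm:vol}--\ref{thm:mahler}}\label{sec:proofs}

The preceding sections give the extremal simplices in the form $S(A,c)$. The following change of basis converts them into the matrices of the introduction.

\begin{lemma}\label{lem:basis}
Let $e_1,\dots,e_{k-1},w$ be a basis of a lattice $\Gamma$ and put $w_i:=w+s_ie_i$. Then $w_1,\dots,w_{k-1}$ extend to a basis of $\Gamma$ in which $w$ has the coordinates $p_k(-1)$.
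\end{lemma}

\begin{proof}
Put $T:=t_k/g=s_1\cdots s_{k-1}$ and $b:=(2-k)w-\sum_{i<k}(s_i-g)e_i \in \Gamma$. Remark~\ref{rem:syl} gives $\sum_{i<k}(1-g/s_i)=k-2+1/T$, and hence
\[
 w \ = \ T\Bigl(\sum_{i<k}\Bigl(1-\frac{g}{s_i}\Bigr)w_i+b\Bigr).
\]
As $w_1,\dots,w_{k-1},w$ generate a sublattice of index $T$, the vectors $w_1,\dots,w_{k-1},b$ form a basis of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Let $A=A(\Delta)$. For $(d,g)=(2,1)$, it is one of $(2,3,6)$, $(2,4,4)$, $(3,3,3)$, so $\alpha_1\alpha_2 \le 9$. For all other $(d,g)$, condition \eqref{eq:hyp} holds with $k=d$ and $m=2$, so $\alpha_1\cdots\alpha_d \le 2t_d^2/g$. Proposition~\ref{prop:bound} now gives both bounds.

Note that $t_{d-1}=2$ means $(d,g)=(2,2)$ or $(3,1)$. By Theorem~\ref{thm:ufp} and Propositions~\ref{prop:bound} and~\ref{prop:converse}, the extremal simplices are therefore precisely the $S(A,c)$ that satisfy \eqref{eq:prim} and for which $A$ is one of
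\[
 (3,3,3), \qquad (2,6,6,6), \qquad (6,6,6), \qquad (s_1,\dots,s_{d-1},2t_d,2t_d).
\]

For the first two we have $g=1$, so $\Lambda_c=\ZZ^d$ and \eqref{eq:prim} holds. The unimodular matrices
\[
 \begin{bmatrix} 2&-1\\ -1&1 \end{bmatrix}, \qquad \begin{bmatrix} 1&-1&0\\ -1&3&-1\\ -1&0&1 \end{bmatrix}
\]
send the columns of the two numerical matrices in the theorem to $w_1,\dots,w_{d+1}$.

For $(6,6,6)$ we have $g=2$. One of $c_1,c_2$ is odd, so \eqref{eq:prim} fails.

For the last partition, the $s_i$ are coprime to $g$, so $c=e_d$ is the only admissible vector modulo $g$. It satisfies \eqref{eq:prim}, as $2t_d/g-1 \equiv 1 \bmod g$. The lattice $\Lambda_c=\ZZ^{d-1}\times g\ZZ$ has the basis $e_1,\dots,e_{d-1},w_{d+1}$. By Lemma~\ref{lem:basis}, in a suitable basis the vertices $w_1,\dots,w_{d-1},w_{d+1}$ become $e_1,\dots,e_{d-1},p_d(-1)$. The remaining vertex $w_d=-w_{d+1}-\sum_{i<d}(2t_d/s_i)w_i$ becomes $-p_d(1)$.
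\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult} and Remark~\ref{rem:even}]
For $k=d-1$ and $m=3$, condition \eqref{eq:hyp} fails only if $(d,g)$ is $(3,1)$, $(3,2)$ or $(4,1)$. So the bounds follow from Proposition~\ref{prop:bound}, Theorem~\ref{thm:ufp} and Lemma~\ref{lem:small}. Moreover, $t_{d-2}=3$ means $(d,g)=(3,3)$. As before, the extremal simplices are precisely the $S(A,c)$ that satisfy \eqref{eq:prim} and for which $A$ is one of the following three kinds.

\smallskip
\emph{Case $A=(2,8,8,8,8)$.} Here $g=1$ and $\Lambda_c=\ZZ^4$. The unimodular matrix with the rows $(1,-1,0,0)$, $(-1,4,-1,-1)$, $(-1,0,1,0)$, $(-1,0,0,1)$ sends the columns of the matrix in (ii) to $w_1,\dots,w_5$.

\smallskip
\emph{Case $A=(4g,4g,4g,4g)$ with $g \le 3$.} We first show that there is at most one such Fano simplex. For $g=1$ this is clear. For $g=3$, condition \eqref{eq:prim} says that no $c_i$ is congruent to $1$, so $c \equiv (2,2,0)$ up to order. For $g=2$, we have $c \equiv (1,1,1)$ or, up to order, $c \equiv (0,0,1)$. The two lattices are exchanged by the symmetry $y \mapsto (y_1,y_2,-y_1-y_2-y_3)$ of $S(A)$.

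It remains to see that the $3 \times 4$ matrices in (i) and (iii) give Fano simplices of Gorenstein index $g$ and multiplicity $16g^2$. Their columns are primitive and add up to zero. The first three are $(1,0,0)$, $(4\mu+1,4g,0)$, $(4\nu+1,0,4g)$ with $\mu,\nu \in \ZZ$, so the multiplicity is $16g^2$. The dual vertices are
\[
 u_4 = \Bigl(-1,\frac{\mu}{g},\frac{\nu}{g}\Bigr), \quad u_2 = u_4+\frac{e_2}{g}, \quad u_3 = u_4+\frac{e_3}{g}, \quad u_1 = -u_2-u_3-u_4,
\]
so the Gorenstein index is $g$.

\smallskip
\emph{Case $A=(s_1,\dots,s_{d-2},3t,3t,3t)$ with $t:=t_{d-1}$.} After changing $c$ modulo $g$, admissibility means $c=(0,\dots,0,1-c_d,c_d)$ with $c_d \le 0$. Condition \eqref{eq:prim} says that $3c_{d-1}-1$ and $3c_d-1$ are coprime to $g$. This is impossible for even $g$, and for odd $g$ it holds with $c_d=0$.

The vectors $e_1,\dots,e_{d-2},w_{d+1}$ and $f:=e_d-c_d\one$ lie in $\Lambda_c$ and have determinant $-g$, so they form a basis. Apply Lemma~\ref{lem:basis} to the lattice generated by the first $d-1$ of them and keep $f$ as the last basis vector. Then $w_1,\dots,w_{d-2},w_{d+1}$ become the first $d-1$ columns of the last matrix in (iii). The vertex
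\[
 w_d \ = \ (1-3c_dt/g)\,w_{d+1}+3tf
\]
becomes $(a,3t)$ with $a=(1-3c_dt/g)\,p_{d-1}(-1)$. This vector has positive entries, and it equals $p_{d-1}(-1)$ for $c_d=0$. Finally, the relation $\sum_i w_i/\alpha_i=0$ shows that $w_{d-1}$ becomes the last column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mahler}]
The Mahler volume is invariant under $\GL(d,\QQ)$, so we may compute it for $S(A)$, where $A=A(\Delta)$. The definition of the $\alpha_i$ is symmetric in $\Delta$ and $\Delta^*$, so the origin has the barycentric coordinates $g/\alpha_i$ in $S(A)^*$ as well. The first $d$ vertices of $S(A)^*$ are $e_1/g,\dots,e_d/g$. Hence, as in \eqref{eq:cone}, its normalized volume is $\alpha_{d+1}/g^{d+1}$. Theorem~\ref{thm:ufp} with $k=d+1$ and $m=1$ yields
\[
 \Vol(\Delta)\Vol(\Delta^*) \ = \ \frac{\alpha_1\cdots\alpha_{d+1}}{g^{d+1}} \ \le \ \frac{t_{d+1}^2}{g^{d+2}},
\]
with equality exactly for $A=(s_1,\dots,s_d,t_{d+1})$. By \eqref{eq:bary}, this is the case if and only if $v_{d+1}=-\sum_{i \le d}(t_{d+1}/s_i)v_i$ for some numbering of the vertices, that is, if and only if $\Delta$ is a linear image of $\Delta(P)$. The simplex $\Delta(P)$ itself has Gorenstein index $g$, since its dual vertices are $-\one$ and $(s_i/g)e_i-\one$. So the bound is attained.
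\end{proof}

\end{document}
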